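# The sharp quasi-classical limit of the Pauli–Fierz Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We trace the Wick-ordered Pauli–Fierz Hamiltonian over a photon state and let the field commutator ε tend to zero. We give a necessary and sufficient condition, in terms of the energy moment and the ultraviolet cutoff, for convergence to the magnetic Schrödinger operator of the Wigner measure. For point charges, a bound on the moment $t\,w(t)$ of the energy suffices exactly when $\int^\infty dt/(t\,w(t))<\infty$. Previously a second moment was required. In this case we also prove a norm resolvent approximation by classical Hamiltonians at the optimal rate $\sqrt{\varepsilon\log(1/\varepsilon)}$, without confinement. Finally, we classify all finite-energy limits when the cutoff satisfies $\varepsilon\log\Lambda\to\kappa$. For $\kappa>0$, any $U\in L^2(\mathbb R^3)$ can appear as an extra potential, at energy cost $\pi^2\|U\|_2^2/\kappa$.

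## 1. Setting and results

### 1.1 The model

**The field.** Let $\Pi(k)$ be the orthogonal projection onto $k^\perp$, and let $\mathfrak h=\{z\in L^2(\mathbb R^3;\mathbb C^3):\Pi z=z\}$. Let $Z$ and $Z'$ be the spaces of transverse functions with norms
$$\|z\|_Z^2=\int|k||z|^2,\qquad \|f\|_{Z'}^2=\int|k|^{-1}|f|^2 .$$
They are dual under $\langle f,z\rangle=\int\bar f\cdot z$. Let $\mathcal D$ be the bounded transverse functions with compact support in $\mathbb R^3\setminus\{0\}$.

A *state* is a unit vector in the bosonic Fock space $\mathcal F$ over $\mathfrak h$, whose vacuum is $\Omega$. We take $[a(f),a^*(g)]=\varepsilon\langle f,g\rangle$ with $0<\varepsilon\le\frac12$, and put $\varphi(f)=a(f)+a^*(f)$. On the $n$-photon sector define
$$H_f=\varepsilon\sum_i|k_i|,\qquad G=\varepsilon\Big(\sum_{i\ne j}|k_i||k_j|\Big)^{1/2}.$$
If $|k_1|$ is the largest frequency, expanding the squares gives
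$$\varepsilon\sum_{i\ge2}|k_i|\le G\le H_f. \tag{1}$$
All states below have finite energy $E(\Psi)=\langle H_f\rangle_\Psi=\int|k|\,\|a(k)\Psi\|^2dk$. We write $E_{<r}$ and $E_{\ge r}$ for the parts of this integral over $|k|<r$ and $|k|\ge r$.

A *cutoff* is a measurable function with $|\chi|\le 1_{|k|<\Lambda}$, where $2\le\Lambda\le\infty$. It is *sharp* if $\chi=1_{|k|<\Lambda}$. Point charges correspond to $\chi\equiv1$. Put
$$Jz(x)=(2\pi)^{-3/2}\int\frac{\chi(k)}{\sqrt{2|k|}}\,z(k)e^{ikx}dk,\qquad A_z=2\,\mathrm{Re}\,Jz .$$
The quantized vector potential is $\mathbb A=\mathbb A^++\mathbb A^-$, with $\mathbb A^+=Ja$ and $\mathbb A^-=(\mathbb A^+)^*$. Define
$$A_\Psi=2\,\mathrm{Re}\langle\Psi,\mathbb A^+\Psi\rangle,\qquad W_\Psi=\langle{:}\mathbb A^2{:}\rangle_\Psi=2\|\mathbb A^+\Psi\|^2+2\,\mathrm{Re}\langle\mathbb A^-\Psi,\mathbb A^+\Psi\rangle .$$
A superscript $R$ means that $\chi$ is replaced by $\chi1_{|k|<R}$. When $\Lambda=\infty$, $W_\Psi$ means $\lim_{R\to\infty}W_\Psi^R$ in $L^2_{\rm loc}$, if this limit exists.

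For a probability measure $\nu$ on $Z$ with $\mathcal E(\nu):=\int\|z\|_Z^2d\nu<\infty$, put
$$A_\nu=\int A_z\,d\nu,\qquad W_\nu=\int|A_z|^2d\nu .$$

**The particles.** Let $O\subset\mathbb R^3$ be open and nonempty. On $L^2(O^N;\mathbb C^s)$ let $H_0=-\Delta_D+V$. Here $V=V_+-V_-$ with $V_\pm\ge0$, $V_+\in L^1_{\rm loc}$, and $V_-$ has form bound less than 1 relative to $-\Delta_D$. The form domain is $\mathcal Q=H_0^1\cap L^2(V_+)$.

Let $p_j=-i\nabla_j$, and let $\sigma_j$ be vectors of traceless Hermitian spin matrices, possibly zero. Define the form sum
$$H(A,W)=H_0+\sum_{j=1}^N\big[-p_j\cdot A(x_j)-A(x_j)\cdot p_j-\sigma_j\cdot\operatorname{curl}A(x_j)+W(x_j)\big].$$
Then $H_\Psi:=H(A_\Psi,W_\Psi)$ is the partial trace of the Wick-ordered Pauli–Fierz Hamiltonian, minus the field energy. For fixed $\Lambda<\infty$, Wick ordering only subtracts a constant $O(\varepsilon)$. The classical counterpart is the magnetic Schrödinger operator
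$$H_\nu:=H(A_\nu,W_\nu)=\sum_j\big[(p_j-A_\nu)^2-\sigma_j\cdot\operatorname{curl}A_\nu+(W_\nu-|A_\nu|^2)\big]+V .$$

Limits $\varepsilon\to0$ are taken along a sequence. Cutoffs $\chi_\varepsilon$ may depend on $\varepsilon$. We then assume $\chi_\varepsilon\to\chi$ a.e. and use $\chi$ in limiting objects. Following [AN], we write $\Psi_\varepsilon\to\mu$, and call $\mu$ the *Wigner measure*, if
$$\langle e^{i\varphi(f)}\rangle_{\Psi_\varepsilon}\to\int_Z e^{2i\,\mathrm{Re}\langle f,z\rangle}d\mu(z)\qquad(f\in\mathcal D).$$

### 1.2 Previous results

Correggi, Falconi and Olivieri [CFO, Theorem 1.1] consider extended charges with a fixed form factor. They state that $H_{\Psi_\varepsilon}\to H_\mu$ in norm resolvent sense if $\Psi_\varepsilon\to\mu$ and $\langle H_f^\delta\rangle$ is bounded for some $\delta\ge1$.

The strongest later result I know is due to Breteaux, Correggi, Falconi and Faupin [BCFF, Theorem 2.7]. They treat one particle, allow $\chi\equiv1$, and assume
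$$\sup_\varepsilon\langle H_f+G^2\rangle_{\Psi_\varepsilon}<\infty. \tag{2}$$
They prove strong resolvent convergence, and norm resolvent convergence for confining $V$. Neither theorem gives a rate or a necessary condition. Both allow other dispersion relations, and [CFO] allows other dimensions. Here we work with photons in three dimensions.

### 1.3 New results

A *weight* is a continuous, concave, nondecreasing function $w$ on $[0,\infty)$ with $w(0)=1$. Set
$$\mathcal M_w(\Psi)=\langle H_f+G\,w(G)\rangle_\Psi,\qquad \eta=\varepsilon\int_1^\Lambda\frac{dr}{r\,w(\varepsilon r)} .$$
By (1), $\mathcal M_w\le2\langle H_fw(H_f)\rangle$. Condition (2) is the case $w(t)=1+t$. Bounded energy alone is the case $w\equiv1$, where $\eta=\varepsilon\log\Lambda$.

**Theorem 1 (optimal uniform approximation).** Fix $w$ and $M>0$, and suppose $\eta\le1$.

(a) If $\mathcal M_w(\Psi)\le M$, then $H_\Psi$ is well defined and self-adjoint, with form domain $\mathcal Q$. There is a Gaussian measure $\nu_\Psi$ on $Z$ with $\mathcal E(\nu_\Psi)=E(\Psi)$ and
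$$\|(H_\Psi+i)^{-1}-(H_{\nu_\Psi}+i)^{-1}\|\le C\sqrt\eta .$$

(b) Suppose that $V\in L^2_{\rm loc}$, the cutoff is sharp, $\Lambda\ge\varepsilon^{-1/2}$, and $\varepsilon$ is small. Then some state with $\mathcal M_w(\Psi)\le M$ satisfies
$$\|(H_\Psi+i)^{-1}-(H_\nu+i)^{-1}\|\ge c\sqrt\eta\quad\text{for every $\nu$ with }\mathcal E(\nu)\le M.$$

The constants $C,c>0$ depend only on $M$, $w$ and the particle system.

The rate is measured against $\nu_\Psi$ because convergence to a Wigner measure can be arbitrarily slow.

**Theorem 2 (necessary and sufficient conditions).** Call $(\Psi_\varepsilon)$ *admissible* if $\sup_\varepsilon\mathcal M_w(\Psi_\varepsilon)<\infty$ and $\Psi_\varepsilon\to\mu$ for some $\mu$.

(a) If $w$ is unbounded and $\eta_\varepsilon\to0$, then $H_{\Psi_\varepsilon}\to H_\mu$ in strong resolvent sense for every admissible sequence. The convergence is in norm resolvent sense if $H_0$ has compact resolvent.

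(b) If $\eta_\varepsilon\to0$ and an admissible sequence has $E(\Psi_\varepsilon)\to\mathcal E(\mu)$, then norm resolvent convergence holds with no further condition on $w$ or $H_0$.

(c) For sharp cutoffs, every hypothesis in (a) is necessary. If $w$ is bounded or $\eta_\varepsilon\not\to0$, strong resolvent convergence to $H_\mu$ fails for some admissible sequence, even with $\langle H_fw(H_f)\rangle$ bounded. If $H_0$ does not have compact resolvent, norm resolvent convergence fails for an admissible sequence of coherent states.

**Point charges.** Here $\eta=\varepsilon\int_\varepsilon^\infty dt/(t\,w(t))$. So the limit theorem holds for all admissible sequences **if and only if**
$$\int_1^\infty\frac{dt}{t\,w(t)}<\infty .$$
The rate in Theorem 1 is then $\sqrt{\varepsilon\log(1/\varepsilon)}$. In particular, (2) can be replaced by a bound on $\langle H_f^{1+\delta}\rangle$ or on $\langle H_f\log^{1+\delta}(2+H_f)\rangle$, for any $\delta>0$. It cannot be replaced by a bound on $\langle H_f\log(2+H_f)\rangle$.

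**Fixed cutoff.** Part (c) shows that [CFO, Theorem 1.1], as stated in the arXiv version, needs two corrections. It fails for $\delta=1$. For $O=\mathbb R^3$ and $V=0$, its norm convergence fails for every $\delta$. Parts (a) and (b) give valid replacements.

The last theorem describes all limits under an energy bound alone.

**Theorem 3 (classification).** Suppose $\varepsilon\log\Lambda_\varepsilon\to\kappa\in[0,\infty)$. Consider triples $(\mu,(z_l),U)$ with $\mathcal E(\mu)<\infty$, $\sum_l\|z_l\|_Z^2<\infty$ and $U\in L^2(\mathbb R^3;\mathbb R)$. Associate with such a triple
$$H_\infty=H\Big(A_\mu,\;W_\mu+\sum_l|A_{z_l}|^2+U\Big),\qquad E_\infty=\mathcal E(\mu)+\sum_l\|z_l\|_Z^2+\frac{\pi^2}{\kappa}\|U\|_2^2 .$$
If $\kappa=0$, require $U=0$ and omit the last term.

(a) Suppose $\Psi_\varepsilon\to\mu$ with bounded energy. Then, along a subsequence and for some such triple, $H_{\Psi_\varepsilon}\to H_\infty$ in strong resolvent sense and $\liminf E(\Psi_\varepsilon)\ge E_\infty$.

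(b) For sharp cutoffs, every triple occurs. There are states $\Psi_\varepsilon\to\mu$ with $H_{\Psi_\varepsilon}\to H_\infty$ in norm resolvent sense and $\limsup E(\Psi_\varepsilon)\le E_\infty$.

Thus, when $\kappa>0$, a field with Wigner measure $\delta_0$ can create any attractive $L^2$ potential. No classical field does this, since $W_\nu-|A_\nu|^2\ge0$.

## 2. Preliminary estimates

Plancherel's theorem, the Sobolev inequality and interpolation give
$$\|\nabla Jz\|_2+\|Jz\|_6\le C\|z\|_Z,\qquad \|J(1_{|k|\ge R}z)\|_p\le CR^{\frac12-\frac3p}\|1_{|k|\ge R}z\|_Z\quad(2\le p\le6). \tag{3}$$
These bounds also hold for Hilbert-space-valued $z$. In particular they apply to $z(k)=a(k)\Psi$, whose squared norm is $E(\Psi)$. By Hölder's inequality,
$$\|A_\nu\|_6^2+\|W_\nu\|_3\le C\mathcal E(\nu),\qquad \|A_\nu-A_\nu^R\|_4^2+\|W_\nu-W^R_\nu\|_2\le CR^{-1/2}\mathcal E(\nu). \tag{4}$$
The bounds on $W_\nu$ also hold for $\sum_l|A_{z_l}|^2$, with $\sum_l\|z_l\|_Z^2$ in place of $\mathcal E(\nu)$.

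Let $\|\cdot\|_{p,\rm ul}$ be the supremum of the $L^p$ norms over unit cubes. For real divergence-free $A\in\dot H^1$ and real $W$, put
$$\|(A,W)\|_*=\|A\|_{4,\rm ul}+\|W\|_{2,\rm ul}.$$

**Lemma 4.** On any $\|\cdot\|_*$-bounded set of pairs, the following hold.

(i) $H(A,W)$ is self-adjoint with form domain $\mathcal Q$, and $(H(A,W)+i)^{-1}$ is Lipschitz in $(A,W)$ from $\|\cdot\|_*$ to the operator norm.

(ii) If $A_n\to A$ in $L^2_{\rm loc}$ and $W_n\rightharpoonup W$ weakly in $L^2_{\rm loc}$, then $H(A_n,W_n)\to H(A,W)$ in strong resolvent sense. The convergence is in norm resolvent sense if $H_0$ has compact resolvent.

*Proof.* Extend functions by zero, and put $[\psi]=\|\psi\|^{1/4}\|\psi\|_{H^1}^{3/4}$. The Gagliardo–Nirenberg inequality on unit cubes and Hölder's inequality give $\|g(x_j)\psi\|\le C\|g\|_{4,\rm ul}[\psi]$. Let $T=H(A,W)-H_0$. After integrating the curl by parts,
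$$|\langle\psi',T\psi\rangle|\le C\|(A,W)\|_*\big(\|\psi'\|_{H^1}[\psi]+[\psi']\|\psi\|_{H^1}\big).$$
So $T$ is infinitesimally form bounded, uniformly on the given set. By the KLMN theorem, the operators are self-adjoint, with resolvents uniformly bounded as maps $L^2\to\mathcal Q$ and $\mathcal Q^*\to L^2$. The resolvent identity gives (i).

For (ii), let $\psi\in C_c^\infty(\mathbb R^{3N};\mathbb C^s)$. Then $(T_n-T)\psi\to0$ in $H^{-1}$. This is immediate for the terms containing $A$, and follows from Rellich's theorem for those containing $W$. By density, $T_n\to T$ strongly as maps $\mathcal Q\to\mathcal Q^*$. The resolvent identity gives strong convergence.

If $H_0$ has compact resolvent, then $(H(A,W)+i)^{-1}:L^2\to\mathcal Q$ is compact. The same identity then gives norm convergence. ∎

## 3. The classical part of a quantum state

The first step of the next proof is a factorized form of the known inequality $\alpha(1+\bar\gamma)^{-1}\alpha^*\le\gamma$ for bosonic density matrices; see [N, Lemma 1.1] and its use in [NNS].

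Write
$$P_\nu(f)=\int(2\,\mathrm{Re}\langle f,z\rangle)^2d\nu,\qquad \ell_R(p)=1+\log_+(R/|p|).$$
Fourier transforms are unitary.

**Lemma 5.** For each finite-energy state $\Psi$ there is a Gaussian measure $\nu=\nu_\Psi$ on $Z$, independent of the cutoff, with the following properties.

(i) Its mean is $m(k)=\langle\Psi,a(k)\Psi\rangle$, so $A_\nu=A_\Psi$. Also, $\int\|1_{|k|<r}z\|_Z^2d\nu=E_{<r}(\Psi)$ for all $r\le\infty$.

(ii) For $f\in\mathfrak h\cap Z'$,
$$\big|\,\|\varphi(f)\Psi\|^2-\varepsilon\|f\|^2-P_\nu(f)\big|\le2\sqrt{\varepsilon E}\,\|f\|\|f\|_{Z'}.$$

(iii) For $R<\infty$, the function $U=W_\Psi^R-W_\nu^R$ satisfies
$$\int\frac{|\hat U|^2}{\ell_R}\,dp\le\frac{\varepsilon E}{\pi^2}.$$
Moreover, for each $r$ one can write $U=U_{<r}+U_{\ge r}$ with
$$\int\frac{|\hat U_{<r}|^2}{\ell_r}\le\frac{\varepsilon E_{<r}}{\pi^2},\qquad\int\frac{|\hat U_{\ge r}|^2}{\ell_R}\le\frac{\varepsilon E_{\ge r}}{\pi^2}.$$

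*Proof.* Put $b(k)=a(k)-m(k)$, and fix a conjugation $\mathcal C$ on $\mathcal F$. The commutation relations give
$$\|b^*(f)\Psi\|^2=\|b(f)\Psi\|^2+\varepsilon\|f\|^2.$$
So $(\mathcal Cb(f)\Psi,\sqrt\varepsilon f)\mapsto b^*(f)\Psi$ is a linear isometry from a subspace of $\mathcal F\oplus\mathfrak h$ into $\mathcal F$. Extend it by continuity, and by zero on the orthogonal complement. This gives contractions $X:\mathcal F\to\mathcal F$ and $Y:\mathfrak h\to\mathcal F$ with
$$b^*(f)\Psi=X\mathcal Cb(f)\Psi+\sqrt\varepsilon\,Yf .$$

The real quadratic form
$$q(f)=2\|b(f)\Psi\|^2+2\,\mathrm{Re}\langle X\mathcal Cb(f)\Psi,b(f)\Psi\rangle$$
is nonnegative and extends continuously to $Z'$. It satisfies $q(f)+q(if)=4\|b(f)\Psi\|^2$. Its trace on the real Hilbert space $Z'$ is therefore $4(E-\|m\|_Z^2)<\infty$.

Hence there is a Gaussian measure $\nu$ on $Z$, with mean $m$, under which $2\,\mathrm{Re}\langle f,z\rangle$ has variance $q(f)$. It satisfies
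$$\int|\langle f,z\rangle|^2d\nu=|\langle f,m\rangle|^2+\|b(f)\Psi\|^2=\|a(f)\Psi\|^2.$$
Summing over an orthonormal basis of $1_{|k|<r}Z'$ proves (i).

Expanding the square gives
$$\|\varphi(f)\Psi\|^2-\varepsilon\|f\|^2-P_\nu(f)=2\sqrt\varepsilon\,\mathrm{Re}\langle Yf,b(f)\Psi\rangle, \tag{5}$$
which proves (ii).

For (iii), define the matrix kernel $\beta_{ij}(k,k')=\sqrt\varepsilon\,(Y^*b_j(k')\Psi)_i(k)$. Then
$$\int|\beta(k,k')|^2dk\le\varepsilon\|b(k')\Psi\|^2\le\varepsilon\|a(k')\Psi\|^2 .$$
By transversality $\beta(k,k')$ has rank at most two, so $|\operatorname{tr}\beta|^2\le2|\beta|^2$.

Replace $\chi$ by $\chi1_{|k|<R}$. Then $\mathbb A_i(x)=\varphi(g_{x,i})$, where
$$g_{x,i}(k)=(2\pi)^{-3/2}\,\overline{\chi(k)}\,(2|k|)^{-1/2}e^{-ikx}\,\Pi(k)e_i. \tag{6}$$
Summing (5) over $f=g_{x,i}$ gives $U=2\,\mathrm{Re}\,u$, with
$$\hat u(p)=(2\pi)^{-3/2}\int\frac{\chi(p-k')\chi(k')}{2\sqrt{|p-k'||k'|}}\operatorname{tr}\beta(p-k',k')\,dk'.$$
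The integrand is integrable in $(p,k')$ by Cauchy–Schwarz. Newton's theorem gives
$$\int_{|k'|<R}\frac{dk'}{|k'|^2|p-k'|}=4\pi\int_0^R\frac{dt}{\max(t,|p|)}\le4\pi\ell_R(p).$$
By Cauchy–Schwarz again,
$$\frac{|\hat u(p)|^2}{\ell_R(p)}\le\frac1{4\pi^2}\int|k'|\,|\beta(p-k',k')|^2dk' .$$
Integrate over $p$. Since $U=u+\bar u$ and $\ell_R$ is even, this proves the first bound in (iii). The other two follow by the same argument after splitting the $k'$ integral at $|k'|=r$. ∎

## 4. The ultraviolet tail and proof of Theorem 1(a)

**Lemma 6.** If $\mathcal M_w(\Psi)\le M$, $2\le R<\Lambda$ and $R<R'<\infty$, then
$$\|W_\Psi^{R'}-W_\Psi^R\|_2\le C\Big[MR^{-1/2}+(\varepsilon E_{\ge R})^{1/2}+\Big(\varepsilon M\int_{R/2}^\Lambda\frac{dr}{r\,w(\varepsilon r)}\Big)^{1/2}\Big].$$

*Proof.* Replace $\chi$ by $\chi1_{|k|<R'}$. A subscript on $\mathbb A$ further restricts $|k|$. For a bounded interval $I$, the commutation relations and (6) give
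$$\|\mathbb A_I^-(x)\Psi\|\le\|\mathbb A_I^+(x)\Psi\|+C\sqrt\varepsilon\,\sup I. \tag{7}$$
Since annihilation operators commute,
$$W_\Psi^{R'}-W_\Psi^R=4\,\mathrm{Re}\langle\mathbb A_{<R}\Psi,\mathbb A^+_{\ge R}\Psi\rangle+2\|\mathbb A^+_{\ge R}\Psi\|^2+2\,\mathrm{Re}\langle\mathbb A^-_{\ge R}\Psi,\mathbb A^+_{\ge R}\Psi\rangle .$$
By (3), (7) and $\|fg\|_2\le\|f\|_6\|g\|_3$, the first two terms have $L^2$ norm at most $CMR^{-1/2}+C(\varepsilon E_{\ge R})^{1/2}$.

For the last term put $r_j=2^jR$, $I_j=[r_j,r_{j+1})$ and $\Psi_j=1_{G\ge\varepsilon r_j}\Psi$. Then
$$\langle\mathbb A^-_{\ge R}\Psi,\mathbb A^+_{\ge R}\Psi\rangle=\sum_{j\ge0,\ r_j<\Lambda}\big\langle\mathbb A^-_{I_j}\Psi,(\mathbb A^+_{I_j}+2\mathbb A^+_{\ge r_{j+1}})\Psi_j\big\rangle .$$
We may insert $\Psi_j$ because the $j$-th term annihilates two photons of frequency at least $r_j$ from the right-hand vector. Every configuration containing two such photons has $G\ge\varepsilon r_j$.

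By (3) and (7), the $j$-th term has $L^2$ norm at most $CMr_j^{-1/2}+C\sqrt{\varepsilon d_j}$, where
$$d_j=r_j^2\int_{|k|\ge r_j}|k|^{-1}\|a(k)\Psi_j\|^2dk .$$
The quantity $\sum_jw(\varepsilon r_j)d_j$ is the expectation in $\Psi$ of a multiplication operator bounded by
$$\sum_i\ \sum_{j:\ \varepsilon r_j\le\min(\varepsilon|k_i|,G)}w(\varepsilon r_j)\frac{\varepsilon r_j^2}{|k_i|}\le2w(G)\sum_i\min(\varepsilon|k_i|,G)\le4G\,w(G).$$
The last step uses (1). Therefore
$$\sum_j\sqrt{\varepsilon d_j}\le\Big(4\varepsilon M\sum_{r_j<\Lambda}\frac1{w(\varepsilon r_j)}\Big)^{1/2}.$$
Finally, $1/w(\varepsilon r_j)\le(\log2)^{-1}\int_{r_j/2}^{r_j}dr/(r\,w(\varepsilon r))$. ∎

**Proof of Theorem 1(a).** If $\Lambda=\infty$, Lemma 6 and $\eta<\infty$ show that $\|W^{R'}_\Psi-W^R_\Psi\|_2\to0$ as $R,R'\to\infty$. So $W_\Psi$ exists.

Take $R=\min(\Lambda,1/\varepsilon)\ge2$ and $\nu=\nu_\Psi$. Since $\eta\ge\varepsilon\log R/w(1)$, we have $\varepsilon(1+\log R)\le C\eta$. Lemma 6 and (4) give
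$$\|W_\Psi-W_\Psi^R\|_2+\|W_\nu-W^R_\nu\|_2\le C\sqrt\eta .$$
Both terms vanish if $R=\Lambda$.

Now apply Lemma 5(iii) to $U=W^R_\Psi-W^R_\nu$:
$$\|\hat U\|_{L^2(|p|\ge1)}+\|\hat U\|_{L^1(|p|<1)}\le C\sqrt{\varepsilon M(1+\log R)}\le C\sqrt\eta .$$
Hence $\|W_\Psi-W_\nu\|_{2,\rm ul}\le C\sqrt\eta$, while $A_\Psi=A_\nu$. By (4), Lemma 4(i) applies and finishes the proof. ∎

## 5. Passing to the limit

**Lemma 7.** Suppose $\Psi_\varepsilon\to\mu$ with bounded energy, and let $\nu_\varepsilon=\nu_{\Psi_\varepsilon}$. Then $\mathcal E(\mu)<\infty$. Along a subsequence, there are $z_l\in Z$ such that
$$A_{\nu_\varepsilon}\to A_\mu,\qquad W_{\nu_\varepsilon}\to W_\mu+\sum_l|A_{z_l}|^2\qquad\text{in }L^2_{\rm loc}, \tag{8}$$
and, for every $r\le\infty$,
$$\int\|1_{|k|<r}z\|_Z^2d\mu+\sum_l\|1_{|k|<r}z_l\|_Z^2\le\liminf E_{<r}(\Psi_\varepsilon). \tag{9}$$
Furthermore:

(i) If $\mathcal M_w(\Psi_\varepsilon)$ is bounded for an unbounded weight $w$, then all $z_l$ vanish.

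(ii) If $E(\Psi_\varepsilon)\to\mathcal E(\mu)$, then all $z_l$ vanish and (8) holds in $\|\cdot\|_*$.

*Proof.* Fix $f\in\mathcal D$. By Lévy's theorem, the law of $\varphi(f)$ in $\Psi_\varepsilon$ converges weakly to the law of $2\,\mathrm{Re}\langle f,z\rangle$ under $\mu$. The second moments are bounded, so the means converge. Lower semicontinuity of second moments and Lemma 5(ii) give $P_\mu(f)\le\liminf P_{\nu_\varepsilon}(f)$.

The nonnegative forms $P_{\nu_\varepsilon}$ on the real Hilbert space $Z'$ have traces $4E(\Psi_\varepsilon)$. A subsequence converges pointwise to a form $P$, which has finite trace by Fatou's lemma. Summing over an orthonormal basis contained in $\mathcal D$ gives $\mathcal E(\mu)<\infty$. By density, $P\ge P_\mu$ on $Z'$, and the means of $\nu_\varepsilon$ converge weakly in $Z$ to the mean of $\mu$.

The spectral theorem now gives
$$P(f)-P_\mu(f)=\sum_l(2\,\mathrm{Re}\langle f,z_l\rangle)^2 .$$
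Fatou's lemma for the traces over $1_{|k|<r}Z'$ gives (9).

For fixed $R$, the vectors (6) formed with $\chi_\varepsilon1_{|k|<R}$ converge in $Z'$, uniformly in $x$, by dominated convergence. Since $W^R_{\nu_\varepsilon}(x)=\sum_iP_{\nu_\varepsilon}(g_{x,i})$, the version of (8) with superscript $R$ holds pointwise and boundedly. By (4) we may let $R\to\infty$, which proves (8).

(i) It suffices to show that $\varphi(f)^2$ is uniformly integrable in the states $\Psi_\varepsilon$ for each $f\in\mathcal D$, since then $P=P_\mu$.

Suppose $f$ is supported in $|k|\le r$, and let $H_r$ be the energy of the photons in this ball. By (1), $H_r\le G+r$. Also $\|\varphi(f)\Phi\|\le C_f\|(H_r+1)^{1/2}\Phi\|$, and $\varphi(f)$ changes $H_r$ by at most $r$. With $M=\sup\mathcal M_w(\Psi_\varepsilon)$ and $L\ge1$, it follows that
$$\|\varphi(f)1_{G>L}\Psi_\varepsilon\|\le C_f\sqrt{M/w(L)},\qquad\|\varphi(f)^21_{G\le L}\Psi_\varepsilon\|\le C_{f,L}.$$
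Therefore
$$\|1_{|\varphi(f)|>t}\,\varphi(f)\Psi_\varepsilon\|\le C_{f,L}/t+C_f\sqrt{M/w(L)}.$$
Let $t\to\infty$ and then $L\to\infty$.

(ii) By (9), $P=P_\mu$, and the traces of $P_{\nu_\varepsilon}$ converge to the trace of $P$. So the tails of these traces in a fixed orthonormal basis are uniformly small. As the forms are nonnegative, $P_{\nu_\varepsilon}\to P_\mu$ uniformly on bounded subsets of $Z'$.

The means $m_\varepsilon$ also have uniformly small tails, because $(2\,\mathrm{Re}\langle f,m_\varepsilon\rangle)^2\le P_{\nu_\varepsilon}(f)$. Hence they converge in norm. The convergence with superscript $R$ is therefore uniform in $x$, and (4) finishes the proof. ∎

**Proof of Theorem 2(a), (b).** Since $\eta_\varepsilon\to0$, Theorem 1(a) allows us to replace $H_{\Psi_\varepsilon}$ by $H_{\nu_\varepsilon}$. For (a), apply Lemmas 7(i) and 4(ii). For (b), apply Lemmas 7(ii) and 4(i). Every subsequence has a further subsequence converging to $H_\mu$, so the whole sequence converges. ∎

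**Proof of Theorem 3(a).** Pass to the subsequence of Lemma 7, and put $U_\varepsilon=W_{\Psi_\varepsilon}-W_{\nu_\varepsilon}$. We apply Lemma 5(iii) with $R=\Lambda_\varepsilon$.

By Cauchy–Schwarz, $\|\hat U_\varepsilon\|_{L^1(|p|<\varepsilon)}\to0$. So this part of $U_\varepsilon$ tends to zero uniformly. On $|p|\ge\varepsilon$,
$$\varepsilon\,\ell_{\Lambda_\varepsilon}(p)\le\varepsilon\big(1+\log(\Lambda_\varepsilon/\varepsilon)\big)\to\kappa .$$
The remaining part of $U_\varepsilon$ is thus bounded in $L^2$. Along a further subsequence it converges weakly to some $U$. By (8) and Lemma 4(ii), $H_{\Psi_\varepsilon}\to H_\infty$ in strong resolvent sense.

For fixed $r$, the piece $\hat U_{\varepsilon,<r}$ tends to zero in $L^2(|p|\ge\varepsilon)$. Weak lower semicontinuity therefore gives
$$\pi^2\|U\|_2^2\le\kappa\liminf E_{\ge r}(\Psi_\varepsilon).$$
If $\kappa=0$, then $U=0$ and (9) is the energy bound. Otherwise divide by $\kappa$, add (9), and let $r\to\infty$. ∎

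## 6. Squeezed states with a prescribed potential

It is well known that squeezed vacua can make Wick-ordered squares negative; see for example [KF]. We need to prescribe the Wick square at the optimal energy cost.

**Lemma 8.** Let $U$ be real, with $\hat U\in C_c^\infty$ supported in $|p|\le p_0$. Let the cutoff be sharp. Suppose $r_0:=\varepsilon^{-1/4}\ge2p_0$ and
$$0<\vartheta<\eta-\varepsilon(1+\log r_0).$$
Put $\bar E=(1+p_0/r_0)\,\pi^2\|U\|_2^2/\vartheta$. Then there is a state $\Theta$, with photon momenta in a bounded subset of $\{|k|\ge r_0/2\}$, such that
$$A_\Theta=0,\qquad E(\Theta)\le\bar E,\qquad\langle H_fw(H_f)\rangle_\Theta\le C(1+\bar E)\bar E .$$
Moreover $W_\Theta=U+U'+\rho$, where
$$\|U'\|_2\le C\varepsilon^{1/4}\|U\|_2,\qquad\|\rho\|_1\le C\varepsilon^{1/2}\bar E,\qquad\|\rho\|_2\le C\varepsilon^{1/8}\bar E .$$
The constants depend only on $p_0$ and $w$.

*Proof.* **Construction.** The hypothesis forces $\Lambda>er_0$. It therefore allows a finite $r_1\in(r_0,\Lambda-p_0)$ with
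$$\varepsilon\int_{r_0}^{r_1}\frac{dr}{r\,w(\varepsilon r)}=\vartheta.$$
Use the coordinates $p=k+k'$ and $q=(k-k')/2$, which have Jacobian one. Define
$$K(k,k')=\hat U(p)\,h(|q|)\,\Pi(k)\Pi(k'),\qquad h(r)=\frac{\sqrt{\pi/8}}{\vartheta}\,\frac{1_{[r_0,r_1]}(r)}{r^2w(\varepsilon r)} .$$
This is a symmetric element of $\mathfrak h\otimes\mathfrak h$. On its support, $|k|$ and $|k'|$ differ from $|q|$ by at most $p_0/2\le|q|/4$. Also, there,
$$2-Cp_0/r_0\le\operatorname{tr}\Pi(k)\Pi(k')=|\Pi(k)\Pi(k')|^2\le2 .$$

Write $K=\sum_ns_n\,v_n\otimes v_n$ with $s_n>0$ and $v_n$ orthonormal (the Takagi decomposition). Choose $t_n>0$ with $\sinh t_n\cosh t_n=s_n$. Since $\sum t_n^2<\infty$, the squeezed vacuum
$$\Theta=\exp\Big(\frac1{2\varepsilon}\sum_nt_n\big(a^*(v_n)^2-a(v_n)^2\big)\Big)\Omega$$
is an even quasi-free state. The one-mode Bogoliubov formulas give $A_\Theta=0$ and $\langle a_i(k)a_j(k')\rangle_\Theta=\varepsilon K_{ij}(k,k')$. They also give
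$$\mathsf n(k):=\|a(k)\Theta\|^2=\varepsilon\sum_n\sinh^2t_n\,|v_n(k)|^2\le\varepsilon\int|K(k,k')|^2dk'=:\bar{\mathsf n}(k).$$

**Energy.** We have
$$\varepsilon\iint|k|\,w(\varepsilon|q|)\,|K|^2\le\Big(1+\frac{p_0}{r_0}\Big)8\pi\varepsilon\|U\|_2^2\int r^3w(\varepsilon r)h(r)^2dr=\bar E. \tag{10}$$
Since $w\ge1$, this gives $E(\Theta)\le\bar E$.

**Higher moment.** Wick's theorem and Cauchy–Schwarz give
$$\|a(k')a(k)\Theta\|^2\le2\mathsf n(k)\mathsf n(k')+\varepsilon^2|K(k,k')|^2.$$
As $|k'|\le2|k|$ on the support of $K$, it follows that
$$\langle a(k)\Theta,H_f\,a(k)\Theta\rangle\le(2\bar E+2\varepsilon|k|)\,\bar{\mathsf n}(k).$$
Concavity and monotonicity give $w(t)\le w(t_0)(1+t/t_0)$ for every $t_0>0$. Taking $t_0=1+\varepsilon|k|$, we obtain
$$\begin{aligned}\langle H_fw(H_f)\rangle_\Theta&=\int|k|\,\langle a(k)\Theta,w(H_f+\varepsilon|k|)\,a(k)\Theta\rangle\,dk\\&\le(4+2\bar E)\int|k|\,w(1+\varepsilon|k|)\,\bar{\mathsf n}(k)\,dk .\end{aligned}$$
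By subadditivity, $w(1+\varepsilon|k|)\le(w(1)+2)\,w(\varepsilon|q|)$ on the support of $K$. The moment bound now follows from (10).

**Potential.** Put $\rho=2\|\mathbb A^+\Theta\|^2$. Its two bounds follow from (3) with exponents 2 and 4.

The remaining term $2\,\mathrm{Re}\langle\mathbb A^-\Theta,\mathbb A^+\Theta\rangle$ is obtained from $U$ by the real even Fourier multiplier
$$(2\pi)^{-3/2}\varepsilon\int h(|q|)\frac{\operatorname{tr}\Pi(k)\Pi(k')}{\sqrt{|k||k'|}}\,dq=\big(1+O(p_0/r_0)\big)\,(2\pi)^{-3/2}\,8\pi\varepsilon\int r\,h(r)\,dr .$$
Since $\varepsilon\int r\,h(r)\,dr=\sqrt{\pi/8}$, the multiplier equals $1+O(p_0/r_0)$. This gives the bound on $U'$. ∎

Any sequence of these states has Wigner measure $\delta_0$. Indeed, a given $f\in\mathcal D$ is orthogonal to all the $v_n$ once $\varepsilon$ is small, and then $\langle e^{i\varphi(f)}\rangle_\Theta=e^{-\varepsilon\|f\|^2/2}$.

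## 7. Optimality

### Proof of Theorem 1(b)

Since $\Lambda\ge\varepsilon^{-1/2}$,
$$\eta\ge\frac{\varepsilon\log(1/\varepsilon)}{2w(\sqrt\varepsilon)}=\Big(\frac12-o(1)\Big)\varepsilon\log\frac1\varepsilon .$$
So $\vartheta=\eta/3$ is allowed in Lemma 8 for small $\varepsilon$, and $\sqrt\varepsilon=o(\sqrt\eta)$.

Fix a nonzero $U_0\ge0$ with $\hat U_0\in C_c^\infty$. It is real analytic, hence positive a.e. Apply Lemma 8 to $U=-\sqrt\eta\,U_0$. Then $\bar E\le C\|U_0\|_2^2$, so after scaling $U_0$ by a small constant we have $\mathcal M_w(\Theta)\le M$.

Fix a nonzero real $\psi\in C_c^\infty(O^N)$. Let $\psi_1,\dots,\psi_s$ be its products with an orthonormal basis of $\mathbb C^s$. The terms $A\cdot p+p\cdot A$ have zero expectation in each $\psi_\alpha$, and the spin terms cancel on summing over $\alpha$. Since $W_\nu\ge0$,
$$\sum_\alpha\langle\psi_\alpha,(H_\Theta-H_\nu)\psi_\alpha\rangle\le s\sum_j\int W_\Theta(x_j)\,\psi^2\le-c\sqrt\eta+C\varepsilon^{1/4}\sqrt\eta+C\sqrt\varepsilon\le-\frac c2\sqrt\eta .$$
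By (3), (4) and $V\in L^2_{\rm loc}$, each $\psi_\alpha$ lies in both operator domains, with $\|H_\Theta\psi_\alpha\|+\|H_\nu\psi_\alpha\|\le C$. The claim follows from the identity
$$\langle\psi_\alpha,(H_\Theta-H_\nu)\psi_\alpha\rangle=\big\langle(H_\Theta-i)\psi_\alpha,\,[(H_\nu+i)^{-1}-(H_\Theta+i)^{-1}]\,(H_\nu+i)\psi_\alpha\big\rangle .$$
∎

### Proof of Theorem 2(c)

In all three examples $\mu=\delta_0$, so $H_\mu=H_0$.

**Case 1: $\eta_\varepsilon\not\to0$.** Along a subsequence, $\eta_\varepsilon\ge2\vartheta$ for some fixed $\vartheta>0$. On this subsequence, for small $\varepsilon$, use Lemma 8 with $U=U_0$. Elsewhere use the vacuum. The moments $\langle H_fw(H_f)\rangle$ are bounded. Along the subsequence, Lemma 4 gives convergence to $H(0,U_0)\ne H_0$.

**Case 2: $w$ is bounded.** Take $z\in\mathcal D$ supported in $|k|<1$, with $\|z\|=1$. Put $n=\lceil\varepsilon^{-2}\rceil$, $\theta=1/(\varepsilon n)$ and
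$$\Psi_\varepsilon=\sqrt{1-\theta}\,\Omega+\sqrt\theta\,z^{\otimes n}.$$
Then $\|\Psi_\varepsilon-\Omega\|\to0$, so $\mu=\delta_0$, and $E(\Psi_\varepsilon)=\|z\|_Z^2$. Since $n\ge3$, we have $A_{\Psi_\varepsilon}=0$ and $W_{\Psi_\varepsilon}=2|Jz|^2$. This potential is independent of $\varepsilon$ and positive a.e., so the limit is not $H_0$.

**Case 3: $H_0$ does not have compact resolvent.** There is then a sequence of unit vectors $\phi_n\rightharpoonup0$ that is bounded in $\mathcal Q$. By Rellich's theorem, $\phi_n\to0$ in $L^2_{\rm loc}(\mathbb R^{3N})$.

Take a smooth partition of unity $\sum_{y\in\mathbb Z^{3N}}\zeta_y^2=1$, where $\zeta_y=\zeta(\cdot-y)$ and $\operatorname{supp}\zeta\subset[-1,1]^{3N}$. Then
$$\sum_y\|\zeta_y\phi_n\|_{\mathcal Q}^2\le C,\qquad\sum_{|y|>r}\|\zeta_y\phi_n\|^2\to1\quad\text{for each }r .$$
Selecting and normalizing suitable pieces gives unit vectors $\psi_n$, bounded in $\mathcal Q$ and supported in $y_n+[-1,1]^{3N}$, with $|y_n|\to\infty$. After passing to a subsequence, one particle coordinate $y_{n,j}$ tends to infinity.

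Choose $z\in\mathcal D$ supported in $|k|<1$ with $|A_z|\ge1$ on $[-1,1]^3$. A large multiple of $1_{\delta<|k|<2\delta}\Pi(k)e_1$ works for small $\delta$. At the $n$-th value of $\varepsilon$, take the coherent state with $a(k)\Psi=z_n(k)\Psi$, where $z_n=\pm e^{-ik\cdot y_{n,j}}z$.

All energy moments of these states are bounded, and $\mu=\delta_0$ by the Riemann–Lebesgue lemma. The effective Hamiltonian is $H(A_{z_n},|A_{z_n}|^2)=:H_0+T_n$. Choose the sign so that the part of $\langle\psi_n,T_n\psi_n\rangle$ linear in $z_n$ is nonnegative. Then
$$\langle\psi_n,T_n\psi_n\rangle\ge1. \tag{11}$$

The operators $T_n$ are uniformly bounded as maps $\mathcal Q\to L^2$ and $L^2\to\mathcal Q^*$. Write $\mathsf R=(H_0+i)^{-1}$ and $\mathsf R_n=(H_0+T_n+i)^{-1}$. If $\|\mathsf R_n-\mathsf R\|\to0$, then
$$\mathsf RT_n\mathsf R=(1+\mathsf RT_n)(\mathsf R-\mathsf R_n)\to0$$
in norm. Hence $\|F_LT_nF_L\|\to0$ for $F_L=1_{H_0\le L}$. Since $\|(1-F_L)\psi_n\|\le CL^{-1/2}$, this gives $\limsup|\langle\psi_n,T_n\psi_n\rangle|\le CL^{-1/2}$ for all large $L$. This contradicts (11). ∎

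### Proof of Theorem 3(b)

**Step 1: simple data.** Suppose that $\mu=\sum_l\theta_l\delta_{y_l}$ is a finite sum with distinct $y_l\in\mathcal D$, that all $z_l$ vanish, and that $\hat U\in C_c^\infty$.

Let $\Xi(y)$ be the coherent state with $a(k)\Xi(y)=y(k)\Xi(y)$. Let $\Phi_\varepsilon$ be the normalization of $\sum_l\sqrt{\theta_l}\,\Xi(y_l)$. Because
$$|\langle\Xi(y),\Xi(y')\rangle|=e^{-\|y-y'\|^2/(2\varepsilon)},$$
the off-diagonal terms in the Weyl expectations, the energy and the potentials are exponentially small. Hence $\Phi_\varepsilon\to\mu$ and $E(\Phi_\varepsilon)\to\mathcal E(\mu)$. Also $(A_{\Phi_\varepsilon},W_{\Phi_\varepsilon})\to(A_\mu,W_\mu)$ uniformly. If $\kappa=0$, take $\Psi_\varepsilon=\Phi_\varepsilon$.

If $\kappa>0$, apply Lemma 8 with $w\equiv1$ and $\vartheta_\varepsilon=\eta_\varepsilon-\varepsilon(2+\log r_0)$, which tends to $\kappa$. For small $\varepsilon$, factor Fock space at $|k|=r_0/2$ and put $\Psi_\varepsilon=\Phi_\varepsilon\otimes\Theta_\varepsilon$. The energies add. Since $A_{\Theta_\varepsilon}=0$, the potentials add as well. Thus $\Psi_\varepsilon\to\mu$, and
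$$(A_{\Psi_\varepsilon},W_{\Psi_\varepsilon})\to(A_\mu,W_\mu+U)\ \text{ in }\|\cdot\|_*,\qquad\limsup E(\Psi_\varepsilon)\le\mathcal E(\mu)+\frac{\pi^2}\kappa\|U\|_2^2 .$$

**Step 2: general data.** Approximate the identity map in $L^2(\mu;Z)$ by simple $\mathcal D$-valued maps, and let $\mu_n'$ be their laws. Choose $z_l^{(n)}\in\mathcal D$ with $\sum_{l\le n}\|z_l^{(n)}-z_l\|_Z^2\to0$. Define
$$\mu_n=\Big(1-\frac1n\Big)\mu_n'+\frac1{2n^2}\sum_{l=1}^n\big(\delta_{nz_l^{(n)}}+\delta_{-nz_l^{(n)}}\big).$$
The characteristic functions of $\mu_n$ converge to that of $\mu$, and $\mathcal E(\mu_n)\to\mathcal E(\mu)+\sum_l\|z_l\|_Z^2$. By (3),
$$(A_{\mu_n},W_{\mu_n})\to\Big(A_\mu,\;W_\mu+\sum_l|A_{z_l}|^2\Big)\quad\text{in }L^6\times L^3 .$$
Choose real $U_n\to U$ in $L^2$ with $\hat U_n\in C_c^\infty$, taking $U_n=0$ if $\kappa=0$.

Apply Step 1 to $(\mu_n,U_n)$, and let $n=n(\varepsilon)$ tend to infinity slowly enough. The resulting states satisfy $\limsup E(\Psi_\varepsilon)\le E_\infty$, and their potentials converge in $\|\cdot\|_*$ to those of $H_\infty$. Their Weyl expectations converge to the characteristic function of $\mu$ on a countable subset of $\mathcal D$ that is dense in $\mathfrak h\cap Z'$.

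This last convergence extends to all of $\mathcal D$, because the Weyl relations give
$$|\langle e^{i\varphi(f)}\rangle-\langle e^{i\varphi(g)}\rangle|\le2\sqrt E\,\|f-g\|_{Z'}+(\sqrt\varepsilon+\varepsilon\|g\|)\,\|f-g\| .$$
So $\Psi_\varepsilon\to\mu$, and Lemma 4(i) gives norm resolvent convergence to $H_\infty$. ∎

## References

Theorem numbers refer to the arXiv versions.

- [AN] Z. Ammari, F. Nier, *Mean field limit for bosons and infinite dimensional phase-space analysis*, Ann. Henri Poincaré 9 (2008); arXiv:0711.4128.
- [BCFF] S. Breteaux, M. Correggi, M. Falconi, J. Faupin, *Quantum point charges interacting with quasiclassical electromagnetic fields*, Pure Appl. Anal. 7 (2025), 219–241; arXiv:2407.18600.
- [CFO] M. Correggi, M. Falconi, M. Olivieri, *Magnetic Schrödinger operators as the quasi-classical limit of Pauli–Fierz-type models*, J. Spectr. Theory 9 (2019); arXiv:1711.07413.
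- [KF] C.-I. Kuo, L. H. Ford, *Semiclassical gravity theory and quantum fluctuations*, Phys. Rev. D 47 (1993); arXiv:gr-qc/9304008.
- [N] P. T. Nam, *Bogoliubov theory and bosonic atoms*, arXiv:1109.2875.
- [NNS] P. T. Nam, M. Napiórkowski, J. P. Solovej, *Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations*, J. Funct. Anal. 270 (2016); arXiv:1508.07321.
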